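\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,enumitem,hyperref}
\usepackage[vmargin=2.2cm,hmargin=2.6cm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{CThm}{Classical Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}
\title[The generalised Kummer conjecture is false]
{The generalised Kummer conjecture\\ for cyclotomic fields is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

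\begin{abstract}
The generalised Kummer conjecture asserts that the relative class number of the
$n$-th cyclotomic field is asymptotic to an explicit function $G(n)$. It was known
to be incompatible with the Elliott--Halberstam conjecture. We disprove it
unconditionally, and show that it already fails for odd squarefree $n$ with at most
three prime factors. We also prove that the ratio of the relative class number to
$G(n)$, and the ratio of the Euler--Kronecker constant to $\log n$, both have
uncountably many limit points.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 3$ be an integer, $K=\Q(\zeta_n)$ the $n$-th \emph{cyclotomic field} and
$K^+$ its maximal real subfield. For a Dirichlet character $\chi$ modulo $n$ we
write $\chi^*$ for the primitive character inducing it, and $\chi_0$ denotes the
principal character. The Dedekind zeta function of $K$ factors as
\[
\zeta_K(s)=\zeta(s)\prod_{\chi\ne\chi_0}L(s,\chi^*).
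\]
We study two invariants that can be read off from this product at $s=1$. The first
is the \emph{relative class number} $h_1(n)$, the quotient of the class numbers of
$K$ and $K^+$. The class number formula \cite[Ch.~4]{Wash} gives
\begin{equation}\label{cnf}
h_1(n)=G(n)\prod_{\chi(-1)=-1}L(1,\chi^*),\qquad
G(n):=\frac{Qw}{(2\pi)^{\varphi(n)/2}}\Bigl|\frac{d_K}{d_{K^+}}\Bigr|^{1/2},
\end{equation}
where $Q\in\{1,2\}$ is the unit index, $w$ is the number of roots of unity in $K$,
and $d_K,d_{K^+}$ are the discriminants. For an odd prime $q$, and for odd $n$ not a
prime power, one has respectively
\[
G(q)=2q\Bigl(\frac{q}{4\pi^2}\Bigr)^{(q-1)/4},\qquad
G(n)=4n\Bigl(\frac{n}{4\pi^2}\prod_{p\mid n}p^{-1/(p-1)}\Bigr)^{\varphi(n)/4}.
\]
The second invariant is the \emph{Euler--Kronecker constant}
\begin{equation}\label{ek}
\gamma_n:=\lim_{s\to1}\Bigl(\frac{\zeta_K'}{\zeta_K}(s)+\frac1{s-1}\Bigr)
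=\gamma+\sum_{\chi\ne\chi_0}\frac{L'}{L}(1,\chi^*),
\end{equation}
where $\gamma$ is Euler's constant.

\subsection{The generalised Kummer conjecture}

\begin{Defi}
For $n\ge3$ put
\[
R(n):=\frac{h_1(n)}{G(n)},\qquad r(n):=\log R(n),\qquad g(n):=\frac{\gamma_n}{\log n}.
\]
\end{Defi}

Kummer \cite{Kummer} asserted that the \emph{Kummer ratio} $R(q)$ tends to $1$ as
$q$ runs through the primes. Ankeny and Chowla \cite{AC} proved $r(q)=o(\log q)$.
After a series of improvements, Kandhil, Languasco, Moree, Saad Eddin and Sedunova
\cite{KLMSS} obtained $|r(q)|\le(1+o(1))\log\log q$ in the absence of a Siegel zero.
Murty and Petridis \cite{MP} showed that $r(q)$ is bounded on a set of primes of
density one. On the other hand, Granville \cite{Gr} discovered that Kummer's
assertion is false if the Elliott--Halberstam conjecture holds and there are
$\gg x/(\log x)^2$ primes $q\le x$ with $2q+1$ prime.

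Myers \cite[Conjecture~2.1]{Myers} formulated the extension of Kummer's assertion to
all cyclotomic fields.\footnote{In the arXiv version of \cite{Myers} the exponents
$1/(p-1)$ are missing from the displayed formula for $G(n)$. They are present in the
discriminant formula from which that display is derived.}

\begin{conj}[Generalised Kummer conjecture]\label{GKC}
We have $h_1(n)\sim G(n)$ as $n\to\infty$.
\end{conj}

She proved that the Elliott--Halberstam conjecture implies that
Conjecture~\ref{GKC} is false \cite[Theorem~1.4]{Myers}. The hypothesis is used to
show that the primes $p\equiv\pm1\md n$ between $n^{1+\delta}$ and about $n^2$ are
evenly divided between the two classes. The Bombieri--Vinogradov theorem does not
reach this range, and neither does the error term supplied by the Generalised
Riemann Hypothesis. As far as we know, no unconditional disproof has been given.

The situation for $\gamma_n$ is similar. Ihara \cite{Ihara} conjectured that all
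limit points of $g(n)$ lie in an interval $[a_0,a_1]$ with $0<a_0\le a_1\le2$.
Fouvry \cite{Fouvry} proved that $g(n)$ has mean value $1$. Ford, Luca and Moree
\cite{FLM} showed that the prime $k$-tuples conjecture implies that $g(q)$ is
unbounded below. We know of no earlier unconditional result that excludes
$g(n)\to1$.

Our main result shows that neither $r(n)$ nor $g(n)$ converges.

\begin{Thm}\label{main}
There is an absolute constant $C$ such that the following statements hold for every
$0<\eps<1$.
\begin{enumerate}[label={\arabic*)},ref=\arabic*,wide]
\item\label{part1}
There are an odd prime $\ell$ and infinitely many odd squarefree integers $n$,
coprime to $\ell$ and with at most two prime factors, such that $|r(n)|+|g(n)|\le C$
and
\[
\Bigl|r(n)-r(\ell n)-\frac14\Bigr|<\eps,\qquad
\Bigl|g(\ell n)-g(n)-\frac12\Bigr|<\eps .
\]
\item\label{part2}
Let $0\le t\le1$ and $b\in\{-1,1\}$. There are $L=L(\eps)$ and $c=c(\eps,t)>0$ with
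the following property. For every sufficiently large $x$ there are an odd prime
$\ell\le L$ and at least $cx/\log x$ odd integers $n\in(x,2x]$ such that
$|r(n)|+|g(n)|\le C$ and
\[
\Bigl|r(n)-r(\ell n)-\frac{bt}4\Bigr|<\eps,\qquad
\Bigl|g(\ell n)-g(n)-\frac{(1+b)t}4\Bigr|<\eps .
\]
\end{enumerate}
\end{Thm}

In the next statement, limit points are understood to be finite.

\begin{cor}\label{cor}
Conjecture~\ref{GKC} is false. More precisely:
\begin{enumerate}[label={\alph*)},wide]
\item
Along the odd squarefree integers with at most three prime factors, $r(n)$ has two
limit points at distance $\frac14$, and $g(n)$ has two limit points at distance
$\frac12$.
\item
For every $0<\alpha<\frac18$ and all large $x$, there are $\gg_\alpha x/\log x$ odd
integers $n\le x$ with $|r(n)|>\alpha$.
\item
Every number in $[0,\frac14]$ is a difference of two limit points of $r(n)$, and
every number in $[0,\frac12]$ is a difference of two limit points of $g(n)$. In
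particular, both sequences have uncountably many limit points.
\end{enumerate}
\end{cor}

We make two comments now and postpone the others to Section~\ref{sec:remarks}.

\begin{Rem}
Conjecture~\ref{GKC} cannot be repaired by inserting a constant or a power of
$\log n$. Part~\ref{part1} excludes $h_1(n)\sim f(n)G(n)$ for every positive
function $f$ such that $f(\ell n)/f(n)\to1$ for each fixed prime $\ell$. It also
shows that the constants in Ihara's conjecture must satisfy $a_1-a_0\ge\frac12$.
\end{Rem}

\begin{Rem}
Theorem~\ref{main} does not decide Kummer's original conjecture, in which the
conductor is prime.
\end{Rem}

As in \cite{Gr} and \cite{Myers}, the irregularity comes from one unusually small
prime in a class $\pm1$ modulo $n$. If $2n+b$ is prime, it contributes about
$b\varphi(n)/(4n)$ to $r(n)$. The new point is that the inaccessible range of primes
need not be evaluated. The Brun--Titchmarsh inequality and Bessel's inequality show
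that its contribution hardly changes when $n$ is replaced by $\ell n$, for most
small primes $\ell$ (Lemma~\ref{dilation}). The prime $2n+b$ does not contribute to
$r(\ell n)$, so it alone remains visible in $r(n)-r(\ell n)$.

Section~\ref{sec:prelim} lists the classical results that we use. In
Section~\ref{sec:sums} we express $r(n)$ and $\gamma_n$ by finite sums over primes,
and prove two lemmas about these sums. Theorem~\ref{main} and Corollary~\ref{cor}
are proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} compares them
with the conditional results.

\section{Preliminaries}\label{sec:prelim}

The letter $p$ always denotes a prime, $P(z)$ is the product of the primes $p\le z$,
and $\one[\,\cdot\,]$ is the indicator of a condition. Implied constants are
absolute unless a dependence is shown.

\subsection{Primes in arithmetic progressions}
Let $\pi(u;q,a)$ count the primes $p\le u$ with $p\equiv a\md q$, let
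$\theta(u;q,a)$ be the sum of their logarithms, and put
\[
E(u;q,a):=\theta(u;q,a)-\frac1{\varphi(q)}\sum_{p\le u}\log p .
\]

\begin{CThm}[Brun--Titchmarsh; {\cite[Theorem~2]{MV}}]\label{BT}
If $(a,q)=1$ and $u>q$, then
\[
\pi(u;q,a)\le\frac{2u}{\varphi(q)\log(u/q)}.
\]
\end{CThm}

\begin{CThm}[Bombieri--Vinogradov; {\cite[Ch.~28]{Dav}}]\label{BV}
For $0<\vartheta<\frac12$, $A>0$ and $u\ge2$,
\[
\sum_{q\le u^{\vartheta}}\max_{(a,q)=1}|E(u;q,a)|\ll_{\vartheta,A}\frac{u}{(\log u)^A}.
\]
\end{CThm}

The \emph{Elliott--Halberstam conjecture} is the same statement for every
$\vartheta<1$. We do not assume it.

\subsection{Sieve results}

\begin{CThm}[Brun; {\cite[Theorem~2.2]{HR}}]\label{Brun}
Let $y\ge2$, and let $I$ be an interval of length $H\ge y^2$. For each $p\le y$
choose $\rho(p)\le3$ distinct residue classes modulo $p$. The number of integers in
$I$ that avoid all the chosen classes is
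\[
\ll H\prod_{p\le y}\Bigl(1-\frac{\rho(p)}p\Bigr).
\]
\end{CThm}

\begin{CThm}[Chen]\label{Chen}
For large $u$ there are $\gg u/(\log u)^2$ squarefree integers $n\le u$ such that
$2n+1$ is prime and $n$ has at most two prime factors, each larger than $n^{1/10}$.
\end{CThm}

Chen \cite{Chen} treated $p+2$ rather than $(p-1)/2$. The form stated here is
contained in Heath-Brown \cite[Lemma~1]{HB}, where the exponent $1/10$ is replaced
by one larger than $1/4$.

\section{Connecting \texorpdfstring{$r(n)$ and $\gamma_n$}{r(n) and gamma(n)} with sums over primes}\label{sec:sums}

Let $N\ge3$ be odd, and let $N_p$ be the largest divisor of $N$ coprime to $p$. Put
\[
c_M(k):=\one[k\equiv1\md M]-\one[k\equiv-1\md M].
\]
For $\chi$ modulo $N$ we have $\chi^*(p)\ne0$ exactly when the conductor of $\chi$
divides $N_p$. Orthogonality modulo $N_p$ therefore gives, for $m\ge1$,
\[
\sum_{\chi}\chi^*(p^m)=\varphi(N_p)\one[p^m\equiv1\md{N_p}],\qquad
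\sum_{\chi(-1)=-1}\chi^*(p^m)=\frac{\varphi(N_p)}2c_{N_p}(p^m).
\]
For $\chi\ne\chi_0$ the Dirichlet series of $\log L(s,\chi^*)$ and of
$(L'/L)(s,\chi^*)$ converge at $s=1$, by the prime number theorem for progressions.
Hence \eqref{cnf} and \eqref{ek} become
\begin{align}
r(N)&=\sum_p\frac{\varphi(N_p)}2\sum_{m\ge1}\frac{c_{N_p}(p^m)}{mp^m},\label{rsum}\\
\gamma_N&=\gamma+\sum_p\sum_{m\ge1}
\bigl(1-\varphi(N_p)\one[p^m\equiv1\md{N_p}]\bigr)\frac{\log p}{p^m},\label{gsum}
\end{align}
with the primes taken in increasing order. We first truncate these series.
Reductions of this kind appear in \cite{Gr}, \cite{MP} and \cite{Myers}. We give a
proof, since we need a small exceptional set and must account for the primes
dividing $N$.

\begin{lem}\label{truncate}
For large $x$ there is a set $\cE$ of $O(x/(\log x)^3)$ integers such that every odd
$N\notin\cE$ with $x<N\le x\log x$ satisfies
\begin{align}
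r(N)&=\frac{\varphi(N)}2\sum_{p\le x^3}\frac{c_N(p)}p+O\Bigl(\frac1{\log x}\Bigr),
\label{rtrunc}\\
\gamma_N&=3\log x-\varphi(N)\sum_{\substack{p\le x^3\\ p\equiv1\md N}}\frac{\log p}p+O(1).
\label{gtrunc}
\end{align}
\end{lem}

\begin{proof}
Write $\cL=\log x$ and $Y=x\cL$. Throughout, $N$ is odd and $x<N\le Y$.

\emph{Primes dividing $N$.} Let $\cE_1$ consist of those $N$ for which there are
$p\mid N$ and $m\ge1$ with
\[
N_p>1,\qquad p^m\equiv\pm1\md{N_p},\qquad p^m\le N_p\cL^2 .
\]
Then $p\le N_p\cL^2$ and $p\le Y/N_p$, so $p^2\le Y\cL^2$. Moreover
$N=p^a(p^m\mp1)/k$ with $a,m\ll\cL$ and $1\le k\le2\cL^2$. Counting the choices of
$p,a,m,k$ and the sign gives $|\cE_1|\ll x^{2/3}$. If $N\notin\cE_1$, summing
geometric series yields
\begin{equation}\label{ramified}
\sum_{\substack{p\mid N\\ N_p>1}}\varphi(N_p)
\sum_{\substack{m\ge1\\ p^m\equiv\pm1\md{N_p}}}\frac{\log p}{p^m}
\le\frac2{\cL^2}\sum_{p\mid N}\log p\ll\frac1{\cL}.
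\end{equation}
At most one prime has $N_p=1$. It contributes nothing to \eqref{rsum}, and its terms
involving $\varphi(N_p)$ contribute $O(1)$ to \eqref{gsum}.

\emph{Higher prime powers.} Put
\[
W(N):=\varphi(N)\sum_{\substack{p,\ m\ge2\\ p^m\equiv\pm1\md N}}\frac{\log p}{p^m}.
\]
A given $p^m$ occurs only if $p^m\ge x-1$, and only for $N$ dividing $p^m\pm1$.
There are $O(\sqrt u)$ perfect powers up to $u$. So the divisor bound gives
\[
\sum_NW(N)\ll Y\sum_{\substack{p,\ m\ge2\\ p^m\ge x-1}}(p^m)^{-9/10}\ll Yx^{-2/5}.
\]
The set $\cE_2$ of $N$ with $W(N)>1/\cL$ therefore has $O(x^{2/3})$ elements.

\emph{Large primes.} Let $f(u)$ be $1/u$ or $1/(u\log u)$, and let
$\sigma\in\{-1,1\}$. By partial summation,
\[
\sum_{p>x^3}\bigl(\varphi(N)\one[p\equiv\sigma\md N]-1\bigr)f(p)\log p\ll Z(N),
\]
where
\[
Z(N):=Y\sum_{\sigma=\pm1}\Bigl(\frac{|E(x^3;N,\sigma)|}{x^3}
+\int_{x^3}^\infty\frac{|E(u;N,\sigma)|}{u^2}\,du\Bigr).
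\]
For $u\ge x^3$ we have $Y\le u^{2/5}$. Classical Theorem~\ref{BV} with $A=7$ gives
$\sum_NZ(N)\ll Y/\cL^6$. Thus the set $\cE_3$ of $N$ with $Z(N)>1/\cL$ has
$O(x/\cL^4)$ elements.

Take $\cE=\cE_1\cup\cE_2\cup\cE_3$. For $N\notin\cE$ the three estimates turn
\eqref{rsum} into \eqref{rtrunc}. Since $\sum_p\sum_{m\ge2}p^{-m}\log p\ll1$ and
$\sum_{p\le x^3}p^{-1}\log p=3\log x+O(1)$, they also turn \eqref{gsum} into
\eqref{gtrunc}.
\end{proof}

We shall split the sums in \eqref{rtrunc} and \eqref{gtrunc} at $x^{1+\delta}$, with
$\delta>0$ small and fixed.

\subsection{A lemma for the middle range}
The next lemma holds for every $n$, with no exceptional set. Its first step is the
Brun--Titchmarsh estimate for sums of $1/p$ that is used to bound $r(q)$ in
\cite[\S4]{KLMSS}, applied here to a larger modulus. Its second step is a simple
form of Elliott's dual of the Tur\'an--Kubilius inequality \cite[Ch.~4]{Elliott}.

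\begin{lem}\label{dilation}
Let $0<\delta\le\frac12$ and $L\ge3$, and let $x$ be large in terms of $\delta$ and
$L$. Let $\sigma\in\{-1,1\}$, let $v(p)$ be real numbers with $|v(p)|\le1$ for
$p\le x^3$, and put
\[
T(N):=\varphi(N)\sum_{\substack{x^{1+\delta}<p\le x^3\\ p\equiv\sigma\md N}}\frac{v(p)}p .
\]
Then every integer $n\in(x,2x]$ satisfies
\[
\sum_{\substack{2<\ell\le L\\ \ell\ \mathrm{prime}}}
\frac{\bigl(T(\ell n)-T(n)\bigr)^2}{\ell}\le M_\delta^2,
\qquad\text{where } M_\delta:=2\log\frac5\delta .
\]
\end{lem}

\begin{proof}
Let $P$ be the product of the odd primes $\ell\le L$, and put $q=nP$. For large $x$
we have $x<q\le x^{1+\delta/2}$. Let $\Omega$ be the set of classes $a$ modulo $P$
with $(an+\sigma,P)=1$. For $a\in\Omega$ the class $an+\sigma$ is reduced modulo
$q$, and we define
\[
F(a):=\varphi(q)\sum_{\substack{x^{1+\delta}<p\le x^3\\ p\equiv an+\sigma\md q}}\frac{v(p)}p .
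\]
Partial summation and Classical Theorem~\ref{BT} give
\begin{equation}\label{Fbound}
|F(a)|\le\frac2{\log(x^3/q)}+2\int_{x^{1+\delta}}^{x^3}\frac{du}{u\log(u/q)}
\le\frac2{\log x}+2\log\frac4\delta\le M_\delta .
\end{equation}
Note that $M_\delta$ does not depend on $L$.

Give $\Omega$ the uniform probability measure, and write $\mathbb E$ for the mean.
Put $\kappa_\ell=\varphi(\ell n)/\varphi(n)$, which is $\ell$ if $\ell\mid n$ and
$\ell-1$ otherwise. The condition $\ell\nmid an+\sigma$ allows exactly $\kappa_\ell$
classes $a$ modulo $\ell$, and $0$ is one of them. By the Chinese remainder theorem
\[
|\Omega|=\prod_{\ell\mid P}\kappa_\ell=\frac{\varphi(q)}{\varphi(n)},
\]
and the events $\ell\mid a$ are independent, with probabilities $1/\kappa_\ell$.
Hence the functions
\[
X_\ell(a):=\kappa_\ell\one[\ell\mid a]-1
\]
are pairwise orthogonal, and $0<\mathbb E(X_\ell^2)=\kappa_\ell-1<\ell$.

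A prime counted in $T(n)$ exceeds $L$, so it lies in the class $an+\sigma$ modulo
$q$ for exactly one $a\in\Omega$. It is counted in $T(\ell n)$ if and only if
$\ell\mid a$. It follows that $T(n)=\mathbb E(F)$ and
$T(\ell n)=\mathbb E(\kappa_\ell\one[\ell\mid a]F)$, so that
\[
T(\ell n)-T(n)=\mathbb E(FX_\ell).
\]
Bessel's inequality and \eqref{Fbound} now give
\[
\sum_{\ell\mid P}\frac{\bigl(T(\ell n)-T(n)\bigr)^2}{\ell}
\le\sum_{\ell\mid P}\frac{\bigl(\mathbb E(FX_\ell)\bigr)^2}{\mathbb E(X_\ell^2)}
\le\mathbb E(F^2)\le M_\delta^2 .\qedhere
\]
\end{proof}

\subsection{A lemma for the small primes}\label{sec:small}
Fix $b\in\{-1,1\}$ and an odd squarefree integer $d\ge1$. For $2\le z\le x^{1/10}$
with $d\mid P(z)$, define
\begin{equation}\label{family}
\cA:=\{x<n\le2x:\ (n,P(z))=d,\ \ 2n+b\text{ is prime}\},\qquad
V:=\frac{d\,x}{\varphi(d)^2\log z\log x}.
\end{equation}
All elements of $\cA$ are odd. For $n\in\cA$, $\eta>0$, and $\ell$ equal to $1$ or
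to an odd prime, put
\[
U_\eta(n,\ell):=\varphi(\ell n)
\sum_{\substack{p\le x^{1+\eta},\ p\ne2n+b\\ p\equiv\pm1\md{\ell n}}}\frac1p .
\]
Like Granville \cite{Gr} and Myers \cite{Myers}, we bound this on average with a
sieve. We need the constant to be independent of $d$, $z$ and $\ell$.

\begin{lem}\label{small}
There is an absolute constant $C_1\ge1$ such that
\[
\sum_{n\in\cA}U_\eta(n,\ell)\le C_1\eta V
\]
whenever $0<\eta\le2$ and $x$ is large in terms of $d$, $\ell$ and $\eta$.
\end{lem}

\begin{proof}
Since $\ell n$ is odd, a prime counted in $U_\eta(n,\ell)$ has the form
$p=2kn+\sigma$, where $k=\ell j$, $j\ge1$, $\sigma\in\{-1,1\}$ and
$(k,\sigma)\ne(1,b)$. As $p\ge j\ell n$ and $d\mid n$, we have
\begin{equation}\label{term}
j\le x^\eta\qquad\text{and}\qquad\frac{\varphi(\ell n)}p\le\frac{\varphi(d)}{dj}.
\end{equation}

Fix $k$ and $\sigma$, and put $\Delta=k(k-b\sigma)$, a positive integer. Suppose
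that $n=dm\in\cA$ and that $2kn+\sigma$ is prime. For each odd prime $p\le x^{1/10}$
with $p\nmid d$, the integer $m$ avoids the solutions of
\[
2dm+b\equiv0\md p\qquad\text{and}\qquad 2kdm+\sigma\equiv0\md p,
\]
and it also avoids the class $0$ if $p\le z$. This excludes
\[
\rho(p)=2+\one[p\le z]-\one[p\mid\Delta]
\]
distinct classes. We apply Classical Theorem~\ref{Brun} with $H=x/d$ and
$y=x^{1/10}$, and use $1-\rho/p\le(1-1/p)^\rho$ and Mertens' theorem. The number of
such $n$ is then
\[
\ll\frac xd\Bigl(\frac d{\varphi(d)}\Bigr)^3\frac{\Delta}{\varphi(\Delta)}\,
\frac1{\log z\,(\log x)^2}
=\frac V{\log x}\,\frac d{\varphi(d)}\,\frac{\Delta}{\varphi(\Delta)} .
\]
Together with \eqref{term} this gives
\begin{equation}\label{Usum}
\sum_{n\in\cA}U_\eta(n,\ell)\ll\frac V{\log x}\sum_{\sigma=\pm1}\
\sum_{\substack{j\le x^\eta\\ j'>0}}\frac1j\,\frac{\Delta}{\varphi(\Delta)},
\qquad j':=\ell j-b\sigma,\quad \Delta=\ell jj' .
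\end{equation}

Since $\ell/\varphi(\ell)\le2$, we have
\[
\frac{\Delta}{\varphi(\Delta)}
\le\Bigl(\frac j{\varphi(j)}\Bigr)^2+\Bigl(\frac{j'}{\varphi(j')}\Bigr)^2
=\sum_{e\mid j}\lambda(e)+\sum_{e\mid j'}\lambda(e),
\]
where $\lambda$ is multiplicative, supported on the squarefree integers, and
$\lambda(p)=(2p-1)/(p-1)^2$. For a given $e$, the integers $j\ge1$ with $j'>0$ and
$e\mid j'$ lie in at most one class modulo $e$, and they satisfy $j\ge e/(2\ell)$.
The sum of $1/j$ over those with $j\le x^\eta$ is thus at most
$(2\ell+1+\eta\log x)/e$. The same bound holds for the $j$ divisible by $e$. As
$\sum_e\lambda(e)/e$ converges, the double sum in \eqref{Usum} is
$\ll\ell+\eta\log x$. The lemma follows once $\eta\log x\ge\ell$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Both parts come from the following statement, in which $b$, $d$, $z$, $\cA$ and $V$
are as in Section~\ref{sec:small}.

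\begin{prop}\label{compare}
Let $0<c_0\le1$ and $0<\eps<1$. There are $C=C(c_0)$ and $L=L(c_0,\eps)$ such that
the following holds when $x$ is large in terms of $c_0$, $\eps$ and $d$. If
$\cB\subseteq\cA$ and $|\cB|\ge c_0V$, then there is an odd prime $\ell\le L$ such
that at least half of the $n\in\cB$ satisfy $|r(n)|+|g(n)|\le C$ and
\begin{equation}\label{goal}
\Bigl|r(n)-r(\ell n)-\frac{b\,\varphi(n)}{4n}\Bigr|<\eps,\qquad
\Bigl|g(\ell n)-g(n)-\frac{(1+b)\varphi(n)}{4n}\Bigr|<\eps .
\end{equation}
\end{prop}

\begin{proof}
Put $\delta=c_0\eps/(100C_1)$ and $C_2=20C_1/c_0$. As the sum of the reciprocals of
the primes diverges, we can choose $L$ with
\begin{equation}\label{chooseL}
\sum_{\substack{2<\ell\le L\\ \ell\ \mathrm{prime}}}\frac1\ell\ge\frac{3000M_\delta^2}{\eps^2}.
\end{equation}
These parameters are now fixed, and $o(1)$ refers to $x\to\infty$.

Let $T_1,T_2,T_3$ be the sums of Lemma~\ref{dilation} for which $(\sigma,v(p))$ is,
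respectively,
\[
(1,1),\qquad(-1,1),\qquad\Bigl(1,\frac{\log p}{3\log x}\Bigr).
\]
Set $D(n,\ell)=\sum_{i=1}^3(T_i(\ell n)-T_i(n))^2$. By Lemma~\ref{dilation} we have
$\sum_\ell D(n,\ell)/\ell\le3M_\delta^2$ for every $n\in\cB$. Summing over $n$ and
using \eqref{chooseL}, we find an odd prime $\ell\le L$ with
\begin{equation}\label{chooseell}
\sum_{n\in\cB}D(n,\ell)\le\frac{\eps^2}{1000}|\cB| .
\end{equation}

With this $\ell$, we keep those $n\in\cB$ that satisfy the four conditions
\begin{enumerate}[label=(\roman*)]
\item $D(n,\ell)\le\eps^2/100$;
\item $U_\delta(n,1)+U_\delta(n,\ell)\le\eps/4$;
\item $U_2(n,1)\le C_2$;
\item neither $n$ nor $\ell n$ belongs to the set $\cE$ of Lemma~\ref{truncate}.
\end{enumerate}
By \eqref{chooseell}, condition (i) fails for at most $|\cB|/10$ values of $n$. By
Lemma~\ref{small}, condition (ii) fails for at most $8C_1\delta V/\eps\le|\cB|/10$
values, and (iii) fails for at most $2C_1V/C_2\le|\cB|/10$ values. Since
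$V\ge x/(d(\log x)^2)$, condition (iv) fails for $o(|\cB|)$ values. So we have kept
at least half of $\cB$.

Let $n$ satisfy (i)--(iv). For large $x$ we have $\ell n\le x\log x$, so
Lemma~\ref{truncate} applies to $N=n$ and to $N=\ell n$. It gives
\begin{align}
r(N)&=\frac{\varphi(N)}2\sum_{p\le x^{1+\delta}}\frac{c_N(p)}p
+\frac{T_1(N)-T_2(N)}2+o(1),\label{rsplit}\\
\frac{\gamma_N}{\log x}&=3-\frac{\varphi(N)}{\log x}
\sum_{\substack{p\le x^{1+\delta}\\ p\equiv1\md N}}\frac{\log p}p-3T_3(N)+o(1).
\label{gsplit}
\end{align}
The prime $2n+b$ is at most $x^{1+\delta}$. We have $c_n(2n+b)=b$, whereas
$2n+b\not\equiv\pm1\md{\ell n}$ because $1<2n+b<\ell n-1$. So this prime occurs only
for $N=n$. Its contribution to \eqref{rsplit} is $b\varphi(n)/(4n)+o(1)$, and its
contribution to \eqref{gsplit} is $-(1+b)\varphi(n)/(4n)+o(1)$.

The other primes $p\le x^{1+\delta}$ are controlled by (ii), and they satisfy
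$\log p\le2\log x$. By (i), each $|T_i(\ell n)-T_i(n)|$ is at most $\eps/10$.
Subtracting the formulas for $n$ and $\ell n$, we obtain
\begin{align}
\Bigl|r(n)-r(\ell n)-\frac{b\,\varphi(n)}{4n}\Bigr|
&\le\frac\eps8+\frac\eps{10}+o(1),\label{rdiff}\\
\Bigl|\frac{\gamma_{\ell n}-\gamma_n}{\log x}-\frac{(1+b)\varphi(n)}{4n}\Bigr|
&\le\frac\eps2+\frac{3\eps}{10}+o(1).\label{gdiff}
\end{align}

Next, \eqref{rtrunc}, \eqref{gtrunc} and (iii) show that
\[
|r(n)|\le\frac{1+C_2}2+o(1),\qquad\frac{|\gamma_n|}{\log x}\le3+3(1+C_2)+o(1).
\]
Thus $|r(n)|+|g(n)|\le C$ with $C=4C_2+8$. By \eqref{gdiff}, the quantity
$\gamma_{\ell n}/\log x$ is bounded as well. Both $\log n$ and $\log(\ell n)$ equal
$(1+o(1))\log x$, and hence
\[
g(\ell n)-g(n)=\frac{\gamma_{\ell n}-\gamma_n}{\log x}+o(1).
\]
Now \eqref{goal} follows from \eqref{rdiff} and \eqref{gdiff}.
\end{proof}

\begin{proof}[Proof of Part~\ref{part1}]
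Take $b=d=1$ and $z=x^{1/10}$, so that $V=10x/(\log x)^2$. Let $\cB$ be the set of
integers in $(x,2x]$ with the properties listed in Classical Theorem~\ref{Chen}.
Their prime factors exceed $z$, so $\cB\subseteq\cA$. By that theorem and a dyadic
subdivision, there is an absolute constant $0<c_0\le1$ such that $|\cB|\ge c_0V$ for
arbitrarily large $x$.

For these $x$ apply Proposition~\ref{compare} with $\eps/2$ in place of $\eps$. There
are only finitely many primes $\ell\le L$, so one of them occurs for arbitrarily
large $x$. For large $x$ every $n\in\cB$ is coprime to $\ell$ and satisfies
$\varphi(n)/n=1+o(1)$. Hence \eqref{goal} gives the required inequalities.
\end{proof}

\begin{proof}[Proof of Part~\ref{part2}]
The values $\varphi(d)/d$ with $d$ odd and squarefree are dense in $[0,1]$, because
$\sum_p1/p$ diverges and its terms tend to zero. Choose such a $d$ with
$|\varphi(d)/d-t|<\eps/2$. Let $z\ge2$ be a fixed number, large in terms of $\eps$,
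with $d\mid P(z)$.

The map $n\mapsto2n+b$ identifies $\cA$ with the set of primes in $(2x+b,4x+b]$ that
lie in certain reduced classes modulo $2P(z)$. These are the classes that are $2+b$
modulo $4$, are $b$ modulo $d$, and are not $b$ modulo any other odd prime $p\le z$.
The prime number theorem for progressions gives
\[
|\cA|\sim\frac x{\varphi(d)\log x}
\prod_{\substack{2<p\le z\\ p\nmid d}}\Bigl(1-\frac1{p-1}\Bigr)\qquad(x\to\infty).
\]
The product is $\gg d/(\varphi(d)\log z)$. Hence $|\cA|\ge2c_0V$ for large $x$, with
an absolute constant $0<c_0\le1$.

For $n\in\cA$ we have
\[
0\le\frac{\varphi(d)}d-\frac{\varphi(n)}n\le S(n):=\sum_{\substack{p\mid n\\ p>z}}\frac1p .
\]
Let $z<p\le\sqrt x$. Applying Classical Theorem~\ref{BT} modulo $2P(z)p$ to each of
the classes above, we see that $\ll|\cA|/p$ elements of $\cA$ are divisible by $p$,
once $x$ is large in terms of $z$. The primes $p>\sqrt x$ contribute $O(x^{-1/2})$
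to $S(n)$. So the mean of $S(n)$ over $\cA$ is $\ll1/z+x^{-1/2}$. If $z$ was chosen
large enough, the set
\[
\cB:=\{n\in\cA:\ S(n)\le\eps/2\}
\]
therefore satisfies $|\cB|\ge|\cA|/2\ge c_0V$ for all large $x$. Every $n\in\cB$ has
$|\varphi(n)/n-t|<\eps$.

Apply Proposition~\ref{compare} with $\eps/2$ in place of $\eps$. It gives an odd
prime $\ell\le L$ and at least $c_0V/2$ integers $n$ that satisfy the required
inequalities. By \eqref{family} we have $c_0V/2=cx/\log x$, where $c>0$ depends only
on $d$ and $z$. Since $c_0$ is absolute in both parts, so is $C$, and $L$ depends
only on $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For a), apply Part~\ref{part1} with $\eps=1/i$, for $i=2,3,\dots$, to obtain primes
$\ell_i$ and integers $n_i\to\infty$. Both $n_i$ and $\ell_in_i$ are odd and
squarefree, with at most three prime factors. As $r(n_i)$ and $g(n_i)$ are bounded,
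we may pass to a subsequence on which they converge, say to $r_0$ and $g_0$. Then
$r(\ell_in_i)\to r_0-\frac14$ and $g(\ell_in_i)\to g_0+\frac12$. In particular
$R(n)$ has no limit, and Conjecture~\ref{GKC} is false.

For b), apply Part~\ref{part2} with $t=b=1$ and $\eps=\frac14-2\alpha$, and with
$x/(2L)$ in place of $x$. For each of the resulting $\gg_\alpha x/\log x$ integers
$n$ we have $\ell n\le x$ and $r(n)-r(\ell n)>2\alpha$. So $|r(n)|>\alpha$ or
$|r(\ell n)|>\alpha$. A given integer arises in this way from at most two values of
$n$.

For c), argue as in a), using Part~\ref{part2} with $b=1$ and an arbitrary
$t\in[0,1]$. This gives limit points of $r(n)$ at distance $t/4$, and limit points
of $g(n)$ at distance $t/2$. Finally, a countable set has only countably many
differences.
\end{proof}

\section{Remarks on Theorem \ref{main}}\label{sec:remarks}

\begin{Rem}[Comparison with the conditional disproof]
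Under the Elliott--Halberstam conjecture, the treatment of the large primes in
Lemma~\ref{truncate} extends down to $x^{1+\delta}$. Then $T_1(N)-T_2(N)=o(1)$
outside a negligible set, and \eqref{rsplit} shows that $r(n)$ is close to
$b\varphi(n)/(4n)$ while $r(\ell n)$ is close to $0$. This is essentially the
argument of \cite{Myers}, which yields $\gg x/\log x$ exceptional conductors up to
$x$. Corollary~\ref{cor}\,b) gives the same order of magnitude with no hypothesis.
What we lose is the location of the limit points: we determine their differences,
but not which of $r(n)$ and $r(\ell n)$ is far from $0$.
\end{Rem}

\begin{Rem}[Fewer prime factors]
Suppose that there are $\gg x/(\log x)^2$ primes $q\le x$ with $2q+1$ prime. These
primes can then be taken as the set $\cB$ in the proof of Part~\ref{part1}. It
follows, without the Elliott--Halberstam conjecture, that Kummer's asymptotic fails
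for conductors with at most two prime factors. The method cannot be confined to
prime conductors, since it compares $n$ with a proper multiple of $n$.
\end{Rem}

\begin{Rem}[The constant in the Brun--Titchmarsh inequality]
The value $2$ in Classical Theorem~\ref{BT} plays no role in the gaps $\frac14$ and
$\frac12$. Any other constant would change only $M_\delta$, and hence $L$. By
\eqref{chooseL} one may take $\log\log L\ll\eps^{-2}(\log(2/\eps))^2$.
\end{Rem}

\begin{Rem}[Imprimitive characters]
The prime sum studied in \cite{Myers} corresponds to the product of $L(1,\chi)$,
rather than $L(1,\chi^*)$, over the odd characters modulo $n$. By \eqref{ramified},
the two products differ by a factor $1+o(1)$ for all the conductors used in our
proof. Theorem~\ref{main} and Corollary~\ref{cor} therefore hold with either
convention.
\end{Rem}

\end{document}
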